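\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{model*}{Input model (IM)}
\newtheorem*{goal*}{Algorithmic goal (AG)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\poly}{\mathrm{poly}}

\title{Clustering with Side Information via Two Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that the vertices of a graph are partitioned into clusters of inner conductance at least $\phi$ and outer conductance at most $\epsilon$, and that every vertex reports its cluster id, erring independently with probability at most $\delta$. Fichtenberger, Kapralov, Kochetkova, Lattanzi, Mazzali and Wrzos-Kaminska showed that all but an $O(\epsilon\delta\phi^{-6}\log(1/\delta))$ fraction of the $n$ vertices can then be classified correctly, in time roughly $n^{1/2+O(\epsilon/\phi^2)}$ per vertex. Their proof rests on a spectral dot product oracle and a detailed study of the spectral embedding.

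We give a short proof that needs neither. One random walk collects labels and takes a majority vote. A second walk, which never changes label, decides whether to overrule the vote. The analysis uses only the inequalities of Cheeger, Chernoff and Hoeffding. It also gives the smaller misclassification rate $O(\epsilon\delta\phi^{-4}\log(1/\delta))$, with preprocessing and query time bounded independently of $n$, the degree and the number of clusters.
\end{abstract}

\section{Introduction}\label{sec:intro}

In clustering with side information, a hidden partition is observed in two ways: through a graph in which its parts form communities, and through a noisy label on each vertex. Fichtenberger et al.~\cite{FKKLMW} studied this problem for worst-case graphs of the following kind.

\begin{definition}[$(k,\epsilon,\phi)$-clustering]\label{def:clustering}
Let $G=(V,E)$ be $d$-regular and let $\epsilon,\phi\in(0,1)$. A partition of $V$ into clusters $C_1,\dots,C_k$ is a $(k,\epsilon,\phi)$-clustering if every cluster $C$ satisfies\footnote{In \cite{FKKLMW} the first cut is normalized by its smaller side, which is a stronger requirement. Clusters have at least two vertices, so that their inner conductance is defined.}
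\[
|E(C,V\setminus C)|\le \epsilon d|C|
\qquad\text{and}\qquad
|E(S,C\setminus S)|\ge \phi d|S| \quad\text{for all } S\subseteq C \text{ with } |S|\le |C|/2 .
\]
\end{definition}

\begin{model*}
A $d$-regular graph $G$ on $n$ vertices has an unknown $(k,\epsilon,\phi)$-clustering, in which $\iota(u)\in[k]$ is the id of the cluster containing $u$. The labels $\sigma(u)\in[k]$, $u\in V$, are independent and satisfy $\Pr[\sigma(u)\ne\iota(u)]\le\delta$. Their distributions are otherwise arbitrary. The algorithm knows the parameters and can probe $G$ and $\sigma$.
\end{model*}

\begin{goal*}
Prepare a data structure that determines a labeling $\alpha:V\to[k]$ and quickly returns $\alpha(u)$ on query $u$. Its \emph{misclassification rate}, the fraction of vertices with $\alpha(u)\neq\iota(u)$, should be small.
\end{goal*}

\noindent
For constant $\phi$, the graph alone allows a rate of about $\epsilon$, and the labels alone a rate of about $\delta$. The main theorem of \cite{FKKLMW} (Theorem~6.1 there) comes within a logarithmic factor of the product. It assumes that $d\ge3$, that cluster sizes differ by a factor of at most $\eta=O(1)$, and that
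\begin{equation}\label{eq:old}
\epsilon\le \frac{\phi^6}{10^5\eta^4},\qquad \phi^2\eta<10^{-3},\qquad k\log k\le\frac{\phi^6}{10^9\eta^4\epsilon},\qquad \delta d\le\frac1{100}.
\end{equation}
It gives rate $O(\epsilon\delta\phi^{-6}\log(1/\delta))$ with probability $0.95$. The space and query time are $d\cdot n^{1/2+O(\epsilon/\phi^2)}\poly(k/\phi,\log(n/\delta))$, and the preprocessing time carries a further factor $2^{O((\phi^2/\epsilon)k^4\log k)}$. The proof builds on the dot product oracle of \cite{GKLMS21}, and much of it concerns the geometry of the spectral embedding. This raises the following question.

\begin{center}
\fbox{\parbox{0.85\textwidth}{\centering Does the rate $\approx\epsilon\delta$ follow directly from the expansion of the clusters,\\ without any spectral embedding?}}
\end{center}

\subsection{Our results}

We show that it does.

\begin{thm}[Classifier, informal version of Theorem~\ref{thm:main}]\label{thm:informal}
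Let $\epsilon\le10^{-4}\phi^2$ and $\delta\le1/300$, and let every cluster have at least $16+3\ln\min\{n,\phi^2/\epsilon\}$ vertices. There is a data structure with preprocessing time, space and query time $O(\phi^{-4}\log^3(\min\{n,1/\epsilon\}/\delta))$ whose misclassification rate is $O(\epsilon\delta\phi^{-4}\log(1/\delta))$ with probability $0.95$.
\end{thm}

\noindent
The conditions on $\epsilon$ and $\delta$ are weaker than \eqref{eq:old}, and there is no condition on $k$, $\eta$ or $\delta d$. All the bounds are within those of \cite{FKKLMW}. The proof is contained in Sections~\ref{sec:prelims}--\ref{sec:classifier}.

\begin{remark}[Very small clusters]
The condition on cluster sizes is not stated in \cite{FKKLMW}. Under \eqref{eq:old} it can fail only if $G$ has no edge at all between clusters, and then one takes a majority in each connected component. In this way Appendix~\ref{sec:small} obtains \cite[Theorem~6.1]{FKKLMW} for all instances except disjoint unions of clusters of which one has fewer than $\frac12\ln(20k)$ vertices. We show there that the statement is false in general for such unions, and that the original proof implicitly excludes them too.
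\end{remark}

\noindent
We do not revisit the second result of \cite{FKKLMW}, on reweighting edges, which uses the classifier as a black box.

\subsection{Related work}

The closest work is \cite{FKKLMW}, and we know of no other proof of its main theorem. We keep several of its ideas: comparing the label of a vertex with a coarse guess, settling disagreements by a lazy walk of length $O(\phi^{-2}\log(1/\delta))$ through equally labeled vertices, charging errors to a small set of edges with a mislabeled endpoint, and sharing one random seed among all queries. Earlier, Back de Luca, Fountoulakis and Yang~\cite{BFY} proposed running a diffusion after down-weighting or deleting the edges whose noisy labels disagree, and analyzed this on random graphs. Classifying a vertex by the labels that random walks reach is a classical method in semi-supervised learning~\cite{SJ01,ZG02}.

Our estimates on random walks use standard techniques. Lemma~\ref{lem:leaky} combines the escape bound of Spielman and Teng~\cite{ST13} with the variance argument that \cite{CPS15,GKLMS21} apply to eigenvectors. Lemma~\ref{lem:escape} is the usual confinement bound for expander walks~\cite{AKS87,HLW06}. What is new is the observation that a vote can replace the spectral classifier, together with a correction rule that needs no structural information about the errors of the vote.

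Clustering oracles that have no labels must estimate collision probabilities of walks, or related quantities, and their cost is polynomial in $n/k$. See \cite{Peng20,GKLMS21} and the recent papers \cite{KKW26,SZPH26}. Our walks read a label at their endpoints and never have to collide.

\section{Technical overview}\label{sec:overview}

\subsection{A natural approach and why it fails}

Let $\tau(u)$ be the majority label at the endpoints of a few lazy random walks from $u$. As noted in \cite{FKKLMW}, such a vote cannot beat rate $\approx\epsilon$. The obstacle is the set $B$ of \emph{leaky} vertices, whose walks often end in another cluster. However, $B$ has only $O(\epsilon/\phi^2)\,n$ vertices, it does not depend on the labels, and outside $B$ the vote is almost never wrong.

\subsection{Our approach}

To correct the vote, we walk from $u$ for $L\approx\phi^{-2}\log(1/\delta)$ steps and refuse every step that would change the label. If $\sigma(u)$ wins the vote at some vertex of this walk, we output $\sigma(u)$. Otherwise we output $\tau(u)$.

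Call an attempted step \emph{risky} if it starts in $B$ or joins two clusters, and \emph{corrupted} if one of its ends is mislabeled. Whatever the labels are, the walk preserves the uniform distribution. So from a random start, each step is both risky and corrupted with probability $O(\epsilon\delta/\phi^2)$. Suppose that no step is both.
\begin{itemize}
\item If $\sigma(u)$ is wrong, then every step is corrupted, so none is risky. The walk stays in the cluster of $u$ and avoids $B$. All its votes reject $\sigma(u)$.
\item If $\sigma(u)$ is right, then every step from $B$ is risky, so none of these is corrupted. While in $B$, the walk therefore refuses exactly the steps that leave the cluster. Since the cluster expands, the walk soon exits $B$, and the vote there confirms $\sigma(u)$.
\end{itemize}
This dichotomy uses only the size of $B$ in each cluster. It replaces the analysis of impostors, cross vertices and the regularized neighborhood in \cite{FKKLMW}.

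\section{Preliminaries and notation}\label{sec:prelims}

\paragraph{Graph access model.} Graphs have no parallel edges between distinct vertices. Self-loops are allowed, and each adds one to the degree. For $j\in[2d]$, let $\step(v,j)$ be the $j$-th neighbor of $v$ if $j\le d$, and $v$ itself otherwise. Evaluating $\step$, reading a label and sampling from $[2d]$ take unit time.

\paragraph{Random walks.} The \emph{lazy walk} moves from $v$ to $\step(v,j)$ for a uniform $j\in[2d]$. Its transition matrix is $M$. Given a labeling $\rho:V\to[k]$, the \emph{$\rho$-walk} proposes the same move, but stays at $v$ if the move would change the value of $\rho$. Its transition matrix is $M_\rho$, so $M=M_\rho$ for constant $\rho$. The matrix $2M_\rho-I$ is symmetric and stochastic. Hence $M_\rho$ preserves the uniform distribution and has eigenvalues in $[0,1]$. For $f\in\R^V$,
\begin{equation}\label{eq:form}
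\langle f,(I-M_\rho)f\rangle=\frac1{2d}\sum_{\{u,v\}\in E:\ \rho(u)=\rho(v)}(f(u)-f(v))^2 .
\end{equation}

\paragraph{Linear algebra notation.} Norms are Euclidean, $\1_S$ is the indicator of $S$, and $f(S)=\sum_{v\in S}f(v)$. The orthogonal projection $\Pi$ replaces $f$ by its mean on each cluster, so that $\|\Pi f\|^2=\sum_i f(C_i)^2/|C_i|$.

\begin{fact}[Chernoff--Hoeffding bounds \cite{Hoe63}]\label{fact:chernoff}
Let $X$ be a sum of $q$ independent $[0,1]$-valued variables, with $\E X\le\mu$. Then $\Pr[X\ge a]\le(e\mu/a)^a$ for $a\ge\mu$, and $\Pr[X\ge\mu+xq]\le e^{-2x^2q}$ for $x\ge0$.
\end{fact}

\subsection{Facts from spectral graph theory}

\begin{fact}[Cheeger's inequality, see \cite{HLW06}]\label{fact:cheeger}
Let $H$ be a $d$-regular graph in which at least $\phi d|S|$ edges leave each set $S$ of at most half the vertices. Then every $f:V(H)\to\R$ with mean $\bar f$ satisfies
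\[
\frac1d\sum_{\{u,v\}\in E(H)}(f(u)-f(v))^2\ge\frac{\phi^2}2\sum_{u\in V(H)}(f(u)-\bar f)^2 .
\]
\end{fact}

\noindent
Put $\lambda=\phi^2/4$. Apply Fact~\ref{fact:cheeger} to each cluster, padded with self-loops to degree $d$, and sum. By \eqref{eq:form}, for all $f\in\R^V$,
\begin{equation}\label{eq:poincare}
\langle f,(I-M)f\rangle\ \ge\ \langle f,(I-M_\iota)f\rangle\ \ge\ \lambda\|f-\Pi f\|^2\ =\ \lambda\left(\|f\|^2-\|\Pi f\|^2\right).
\end{equation}
The proof of Theorem~\ref{thm:main} uses expansion only through this inequality.

\section{Model setting and basic concepts}\label{sec:setting}

In this section and the next, we fix an instance of (IM) and use the setting of Table~\ref{tab:setting}. Note that $N\ge m_0$, because either $N=n\ge m$ or $N\ge10^4$.

\begin{table}[ht]
\centering
\fbox{\begin{tabular}{ll}
$\gamma=\epsilon/\phi^2$,\quad $\lambda=\phi^2/4$,\quad $N=\min\{n,1/\gamma\}$,\quad $m_0=16+3\ln N$ & abbreviations\\
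$m=\min_i|C_i|$ & smallest cluster size\\
$\gamma\le10^{-4}$,\quad $\delta\le1/300$,\quad $m\ge m_0$ & assumptions\\
$t=\lceil\lambda^{-1}\ln N\rceil$ & half the length of a voting walk\\
$R=\lceil32\ln(N/\delta)\rceil$ & number of walks in a vote\\
$L=\lceil2\lambda^{-1}\ln(1/\delta)\rceil$ & length of the $\sigma$-walk
\end{tabular}}
\caption{Parameters and assumptions for Sections~\ref{sec:setting} and~\ref{sec:classifier}.}
\label{tab:setting}
\end{table}

\begin{definition}[Leaky vertices]
A vertex $u$ is \emph{leaky} if the $2t$-step lazy walk from $u$ ends in $C_{\iota(u)}$ with probability less than $7/8$. The set of leaky vertices is denoted $B$. It does not depend on $\sigma$.
\end{definition}

\subsection{Properties of random walks}

We draw three consequences from \eqref{eq:poincare}. The first says that no single label has much influence on a vote.

\begin{lemma}[Walks spread out]\label{lem:spread}
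For all $u,v\in V$ one has $M^{2t}(u,v)\le2/m_0$.
\end{lemma}
\begin{proof}
A probability vector $p$ satisfies $\|\Pi p\|^2\le1/m$. Since $M^2\preceq M$, inequality \eqref{eq:poincare} gives
\[
\|Mp\|^2\le\langle p,Mp\rangle\le(1-\lambda)\|p\|^2+\lambda/m .
\]
By induction, $\|M^t\1_u\|^2\le(1-\lambda)^t+1/m\le1/N+1/m\le2/m_0$ for every $u$. Now apply Cauchy--Schwarz to $M^{2t}(u,v)=\langle M^t\1_u,M^t\1_v\rangle$.
\end{proof}

\begin{lemma}[Few vertices are leaky]\label{lem:leaky}
Every cluster $C$ satisfies $|B\cap C|\le512\gamma|C|\le|C|/2$.
\end{lemma}
\begin{proof}
Let $h=M^{2t}\1_C$, so that $u\in C$ is leaky exactly when $h(u)<7/8$. Let $\bar h$ be the mean of $h$ on $C$. By \eqref{eq:form}, $\langle\1_C,(I-M)\1_C\rangle\le\epsilon|C|/2$. The eigenvalues of $M$ lie in $[0,1]$, so $I-M^{2t}\preceq2t(I-M)$ and $M^{4t}(I-M)\preceq I-M$. The first of these gives
\[
1-\bar h=\frac{\langle\1_C,(I-M^{2t})\1_C\rangle}{|C|}\le t\epsilon\le4\gamma\ln(1/\gamma)+\gamma\le\frac1{16}.
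\]
The second, together with \eqref{eq:poincare}, gives
\[
\sum_{u\in C}(h(u)-\bar h)^2\le\frac{\langle h,(I-M)h\rangle}{\lambda}\le\frac{\langle\1_C,(I-M)\1_C\rangle}{\lambda}\le2\gamma|C| .
\]
Each leaky vertex of $C$ contributes at least $1/256$ to this sum.
\end{proof}

\begin{lemma}[The $\iota$-walk leaves $B$]\label{lem:escape}
Let $z_0,\dots,z_L$ be the $\iota$-walk from a uniformly random vertex. Then $\Pr[z_0,\dots,z_L\in B]\le512\gamma\delta$.
\end{lemma}
\begin{proof}
If $f$ is supported on $B$, then Cauchy--Schwarz and $|B\cap C_i|\le|C_i|/2$ give $\|\Pi f\|^2\le\|f\|^2/2$. Hence $\langle f,M_\iota f\rangle\le(1-\lambda/2)\|f\|^2$ by \eqref{eq:poincare}. With $D=\mathrm{diag}(\1_B)$, the positive semidefinite matrix $DM_\iota D$ therefore has norm at most $1-\lambda/2$. The probability in question is
\[
\frac1n\langle\1_B,(DM_\iota D)^L\1_B\rangle\le(1-\lambda/2)^L\,\frac{|B|}n\le\delta\cdot512\gamma .\qedhere
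\]
\end{proof}

\section{Sublinear-time classifier with near-optimal rate}\label{sec:classifier}

The data structure is just a random seed. It consists of $R$ words $a^1,\dots,a^R\in[2d]^{2t}$ and one word $r=(r_0,\dots,r_L)\in[2d]^{L+1}$. All entries are uniform, and independent of each other and of $\sigma$. Queries are answered by Algorithm~\ref{alg:classifier}, which evaluates $\tau$ by Algorithm~\ref{alg:vote}. Both are deterministic given $\sigma$ and the seed, so they define labelings $\alpha$ and $\tau$ of $V$.

\begin{algorithm}[ht]
\caption{Classifier: computes $\alpha(u)$}\label{alg:classifier}
\begin{algorithmic}[1]
\State $w_0\gets u$
\For{$s=0,\dots,L$} \Comment{the $\sigma$-walk driven by $r$}
  \State $v_s\gets\step(w_s,r_s)$
  \State $w_{s+1}\gets v_s$ if $\sigma(v_s)=\sigma(w_s)$, and $w_{s+1}\gets w_s$ otherwise
\EndFor
\If{$\tau(w_s)=\sigma(u)$ for some $s\in\{0,\dots,L\}$} \Return $\sigma(u)$
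\Else{} \Return $\tau(u)$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Vote}: computes $\tau(v)$}\label{alg:vote}
\begin{algorithmic}[1]
\State for $j\in[R]$, let $y_j$ be the endpoint of the $2t$-step lazy walk from $v$ driven by $a^j$
\State \Return the label that occurs more than $R/2$ times in $\sigma(y_1),\dots,\sigma(y_R)$, or $\sigma(v)$ if there is none
\end{algorithmic}
\end{algorithm}

\begin{thm}[Sublinear-time and -space classifier]\label{thm:main}
In the setting of Table~\ref{tab:setting}, the data structure has preprocessing time and size $O(\phi^{-2}\log N\log(N/\delta))$, and query time $O(\phi^{-4}\log(1/\delta)\log N\log(N/\delta))$. With probability at least $0.95$ over $\sigma$ and the seed, its misclassification rate is at most
\[
5\cdot10^4\,(L+1)\gamma\delta=O\!\left(\epsilon\delta\phi^{-4}\log(1/\delta)\right).
\]
\end{thm}

\subsection{\textsc{Vote}}

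Let $F=\{v\in V\setminus B:\tau(v)\ne\iota(v)\}$ be the set of non-leaky vertices at which the vote fails. It is determined by $\sigma$ and $a=(a^1,\dots,a^R)$. Let $\mathcal G$ be the event that $|F|\le200\gamma\delta n$.

\begin{lemma}[The vote rarely fails outside $B$]\label{lem:vote}
One has $\Pr[\mathcal G]\ge0.99$.
\end{lemma}
\begin{proof}
Fix $v\notin B$. Let $p=M^{2t}\1_v$, and let $\Lambda=\{y:\sigma(y)\neq\iota(y)\}$ be the set of mislabeled vertices. By Lemma~\ref{lem:spread}, $X=\frac{m_0}2\,p(\Lambda)$ is a sum of independent $[0,1]$-valued variables, and $\E X\le\delta m_0/2$. By Fact~\ref{fact:chernoff},
\[
\Pr[p(\Lambda)\ge1/4]=\Pr[X\ge m_0/8]\le(4e\delta)^{m_0/8}\le\delta^{m_0/16}=\delta\cdot N^{-\frac3{16}\ln(1/\delta)}\le\delta/N .
\]
Here we used $4e\delta\le\sqrt\delta$ and $\ln(1/\delta)\ge16/3$, both of which follow from $\delta\le1/300$.

Now fix $\sigma$ with $p(\Lambda)<1/4$. A walk from $v$ reports a label other than $\iota(v)$ only if it ends outside $C_{\iota(v)}$ or in $\Lambda$, which has probability at most $1/8+1/4=3/8$. By Fact~\ref{fact:chernoff}, the probability that at least $R/2$ of the walks do so is at most $e^{-R/32}\le\delta/N$.

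Summing over $v$ gives $\E|F|\le2\delta n/N$. If $N=1/\gamma$, the lemma follows from Markov's inequality. If $N=n$, then $\Pr[F\ne\emptyset]\le2\delta<0.01$.
\end{proof}

\subsection{Analysis}

Consider Algorithm~\ref{alg:classifier} on query $u$. Step $s\in\{0,\dots,L\}$ is \emph{risky} if $w_s\in B$ or $\iota(w_s)\ne\iota(v_s)$. It is \emph{corrupted} if $w_s$ or $v_s$ is mislabeled. Let $z_0=u,z_1,\dots,z_L$ be the $\iota$-walk driven by the same word $r$. We define three bad events:
\begin{itemize}
\item[$\mathcal E_1$:] some step is both risky and corrupted;
\item[$\mathcal E_2$:] one of $w_0,\dots,w_L$ lies in $F$;
\item[$\mathcal E_3$:] all of $z_0,\dots,z_L$ lie in $B$.
\end{itemize}

\begin{lemma}[Every error is caused by a bad event]\label{lem:correct}
If none of $\mathcal E_1,\mathcal E_2,\mathcal E_3$ occurs, then $\alpha(u)=\iota(u)$.
\end{lemma}
\begin{proof}
Let $C$ be the cluster of $u$. Since $\mathcal E_2$ does not occur, $\tau(w_s)=\iota(u)$ whenever $s\le L$ and $w_s\in C\setminus B$.

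\smallskip\noindent
\textbf{Case 1: $\sigma(u)\ne\iota(u)$.} Suppose that $w_s\in C$, as holds for $s=0$. Then $w_s$ is mislabeled, because $\sigma(w_s)=\sigma(u)$. So step $s$ is corrupted, and hence not risky. This means that $w_s\notin B$ and $v_s\in C$, and so $w_{s+1}\in C$. By induction, all of $w_0,\dots,w_L$ lie in $C\setminus B$. Every vote on the walk thus equals $\iota(u)\neq\sigma(u)$, and the algorithm returns $\tau(w_0)=\iota(u)$.

\smallskip\noindent
\textbf{Case 2: $\sigma(u)=\iota(u)$.} Since $\mathcal E_3$ does not occur, there is a least $j\le L$ with $z_j\notin B$. Suppose that $s<j$ and $w_s=z_s$. Then step $s$ is risky, and hence not corrupted. So $\sigma$ agrees with $\iota$ on $w_s$ and $v_s$, the two walks make the same decision, and $w_{s+1}=z_{s+1}$. By induction $w_j=z_j$. This vertex lies in $C\setminus B$, as the $\iota$-walk never leaves $C$. Thus $\tau(w_j)=\iota(u)=\sigma(u)$, and the algorithm returns $\sigma(u)$.
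\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the query $u$ uniformly from $V$, independently of $\sigma$ and the seed. Condition on $(\sigma,a)$. Since $M_\sigma$ preserves the uniform distribution, each $w_s$ is uniform, and $r_s$ is independent of $w_s$. Therefore
\[
\Pr[(w_s,v_s)=(w,v)\mid\sigma,a]=M(w,v)/n\qquad\text{for all }w,v\in V .
\]
The right-hand side does not involve $(\sigma,a)$. So, for each fixed $s$, the pair $(w_s,v_s)$ is independent of $(\sigma,a)$.

By Lemma~\ref{lem:leaky} and Definition~\ref{def:clustering}, step $s$ is risky with probability at most $|B|/n+\epsilon/2\le513\gamma$. Whether it is risky depends only on the pair $(w_s,v_s)$, and given this pair it is corrupted with probability at most $2\delta$. Also, $\Pr[w_s\in F\mid\sigma,a]=|F|/n$. Union bounds over $s$, and Lemma~\ref{lem:escape}, give
\[
\Pr[\mathcal E_1]\le1026(L+1)\gamma\delta,\qquad
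\Pr[\mathcal E_2\cap\mathcal G]\le200(L+1)\gamma\delta,\qquad
\Pr[\mathcal E_3]\le512\gamma\delta .
\]
Let $Y$ be the misclassification rate of $\alpha$. By Lemma~\ref{lem:correct},
\[
\E[Y\cdot\1_{\mathcal G}]=\Pr[\alpha(u)\ne\iota(u)\text{ and }\mathcal G]\le2000(L+1)\gamma\delta .
\]
By Markov's inequality and Lemma~\ref{lem:vote}, $Y$ exceeds $5\cdot10^4(L+1)\gamma\delta$ with probability at most $0.04+0.01$.

\paragraph{Running time and space.} The seed has $2tR+L+1$ entries. A query evaluates $L+1$ votes. Each takes time $O(tR)$, since a majority element can be found in linear time.
\end{proof}

\begin{thebibliography}{GKLMS21}

\bibitem[AKS87]{AKS87} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Deterministic simulation in LOGSPACE. In \emph{STOC}, 1987.

\bibitem[BFY23]{BFY} A.~Back de Luca, K.~Fountoulakis and S.~Yang. Local graph clustering with noisy labels. arXiv:2310.08031, 2023.

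\bibitem[CPS15]{CPS15} A.~Czumaj, P.~Peng and C.~Sohler. Testing cluster structure of graphs. In \emph{STOC}, 2015.

\bibitem[FKK+25]{FKKLMW} H.~Fichtenberger, M.~Kapralov, E.~Kochetkova, S.~Lattanzi, D.~Mazzali and W.~Wrzos-Kaminska. Spectral clustering with side information. arXiv:2511.17326, 2025.

\bibitem[GKL+21]{GKLMS21} G.~Gluch, M.~Kapralov, S.~Lattanzi, A.~Mousavifar and C.~Sohler. Spectral clustering oracles in sublinear time. In \emph{SODA}, 2021.

\bibitem[HLW06]{HLW06} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43:439--561, 2006.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[KKW26]{KKW26} M.~Kapralov, E.~Kochetkova and W.~Wrzos-Kaminska. Spectral clustering in birthday paradox time. arXiv:2601.05883, 2026.

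\bibitem[Pen20]{Peng20} P.~Peng. Robust clustering oracle and local reconstructor of cluster structure of graphs. In \emph{SODA}, 2020.

\bibitem[SJ01]{SJ01} M.~Szummer and T.~Jaakkola. Partially labeled classification with Markov random walks. In \emph{NIPS}, 2001.

\bibitem[ST13]{ST13} D.~A.~Spielman and S.-H.~Teng. A local clustering algorithm for massive graphs and its application to nearly linear time graph partitioning. \emph{SIAM J. Comput.}, 42:1--26, 2013.

\bibitem[SZPH26]{SZPH26} R.~Shen, X.~Zhu, P.~Peng and Z.~Huang. Sublinear spectral clustering oracle with little memory. arXiv:2604.14981, 2026.

\bibitem[ZG02]{ZG02} X.~Zhu and Z.~Ghahramani. Learning from labeled and unlabeled data with label propagation. Technical report, Carnegie Mellon University, 2002.

\end{thebibliography}

\appendix
\section{Very small clusters}\label{sec:small}

This appendix is not needed for Theorem~\ref{thm:main}. It treats the degenerate instances that satisfy \eqref{eq:old} but violate $m\ge m_0$. We keep the notation of Table~\ref{tab:setting}, but not its assumptions.

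\begin{cor}[Theorem 6.1 of \cite{FKKLMW}]\label{cor:source}
Assume $d\ge3$ and \eqref{eq:old}, where $\eta=O(1)$ bounds the ratio of cluster sizes. Suppose that some edge joins two clusters, or that $k(4\delta)^{m/2}\le0.05$. The latter holds whenever $m\ge\frac12\ln(20k)$. Then misclassification rate $O(\epsilon\delta\phi^{-4}\log(1/\delta))$ is achieved with probability $0.95$, using preprocessing time, space and query time $O(\phi^{-4}\log^3(n/\delta)+d\log n)$.
\end{cor}
\begin{proof}
The assumptions give $\delta\le1/300$ and $\gamma\le10^{-11}\eta^{-6}$. If $n\ge\eta km_0$, then $m\ge m_0$ and we use Theorem~\ref{thm:main}.

Otherwise, since $m_0\le16+3\ln(1/\gamma)\le18\gamma^{-1/6}$, every cluster $C$ satisfies
\[
|C|\le\eta n/k<\eta^2m_0\le10^{-3}\gamma^{-1/3}\cdot18\gamma^{-1/6}<\gamma^{-1/2}.
\]
The expansion of a single vertex in $C$ gives $\phi d\le|C|$. The number of edges leaving $C$ is thus at most $\epsilon d|C|\le\epsilon|C|^2/\phi<\phi<1$. So the clusters are the connected components of $G$, and by hypothesis $k(4\delta)^{m/2}\le0.05$. We answer a query by exploring its component, in time $O(d\log n)$, and returning the most frequent label. All answers are correct unless at least half of some cluster is mislabeled. This has probability at most $\sum_i2^{|C_i|}\delta^{|C_i|/2}\le k(4\delta)^{m/2}$.

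Finally, $(4\delta)^{1/2}\le e^{-2}$, so $m\ge\frac12\ln(20k)$ implies $k(4\delta)^{m/2}\le0.05$.
\end{proof}

\paragraph{Why the remaining instances must be excluded.} Let $G$ consist of $k$ disjoint copies of $K_4$, with $k$ even, and take $d=3$, $\eta=1$, $\phi=1/100$ and $\delta=1/300$. For small enough $\epsilon$, the conditions \eqref{eq:old} hold, and a rate of $O(\epsilon\delta\phi^{-6}\log(1/\delta))$ permits no misclassified vertex at all.

Group the copies into pairs, and give the $j$-th pair the ids $2j-1$ and $2j$ in an independent, uniformly random order. Let each vertex report the other id of its pair with probability $\delta$. Any outcome of the eight labels of a pair has likelihood in $[\delta^8,1]$ under both orders. Given $\sigma$, the orders of different pairs are independent, and each order has probability at most $1/(1+\delta^8)$. Hence any algorithm finds all ids with probability at most $(1+\delta^8)^{-k/2}$, which tends to $0$ as $k$ grows.

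So \cite[Theorem~6.1]{FKKLMW} has to be read with some lower bound on cluster sizes. Its proof uses one implicitly: Appendix~A of that paper samples at least $20\log k$ vertices from each cluster and treats their labels as independent, which requires $m\ge20\log k$. Corollary~\ref{cor:source} covers all such instances.

\end{document}
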